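# Optimal Strong Approximation for Kernel Density Estimators with Dyadic Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate at which the kernel density estimator of a dyadic sample on $n$ nodes, with bandwidth $h$, can be coupled with a Gaussian process in the uniform norm. The rate is $1/n+\log(1/h)/(n^2h)$. It holds for all sample sizes, bandwidths and degeneracy types, and it needs neither scalar latent variables nor the total variation condition of earlier work. We give matching lower bounds for the estimator and its $t$-process, valid against all centered Gaussian processes. The conditional densities need only be Hölder continuous with exponent above $1/2$, and this threshold is sharp.

## 1 Introduction

A dyadic sample attaches a variable $W_{ij}=W(A_i,A_j,V_{ij})$ to each of the $N=n(n-1)/2$ edges of a complete graph. The node variables $A_i$ and the edge variables $V_{ij}$ form two independent i.i.d. families and are not observed. The density $f_W$ of $W_{ij}$ is estimated on a compact interval $\mathcal W$ by
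$$\widehat f_W(w)=\frac1N\sum_{i<j}k_h(W_{ij},w).$$

Graham, Niu and Powell (2024) developed the pointwise theory. Chiang, Kato and Sasaki (2023) treated maxima over finitely many points, and Davezies, D'Haultfœuille and Guyonvarch (2021) treated Donsker classes. For the whole standardized process $T_n$, the best result known to us is Theorem 4.1 of Cattaneo, Feng and Underwood (2024), henceforth CFU. For any $R_n\to\infty$ it provides a Gaussian process with
$$\|T_n-Z_n^T\|_\infty\lesssim_{\mathbb P}\frac{n^{-1}\log n+n^{-5/4}h^{-7/8}(\log n)^{3/8}R_n+n^{-7/6}h^{-1/2}(\log n)^{2/3}+h^{p\wedge\beta}}{\sigma_n}.\tag{1}$$
Here $h^{p\wedge\beta}$ is the bias and $\sigma_n=D_{\rm lo}/\sqrt n+1/\sqrt{n^2h}$, where $D_{\rm lo}=0$ indicates the presence of degenerate points.

We replace the three stochastic terms in the numerator of (1) by
$$r_n=\frac1n+\frac{\log(1/h)}{n^2h},$$
and we prove that $r_n$ is optimal. It is of smaller order than their sum for every bandwidth that CFU allow. Leaving the bias aside, the rates for $T_n$ compare as follows.

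| | CFU | This paper |
|---|---|---|
| $D_{\rm lo}>0$ | $n^{-1/2}\log n$ if $h\gtrsim n^{-2/7}$ | $n^{-1/2}$ if $h\gtrsim n^{-1}\log n$ |
| $D_{\rm lo}=0$ | $\sqrt h\log n+n^{-1/4}h^{-3/8}(\log n)^{3/8}R_n+n^{-1/6}(\log n)^{2/3}$ | $\sqrt h+\log(1/h)/\sqrt{n^2h}$ |
| $D_{\rm lo}=0$, best $h$ | $n^{-1/7}$ up to logarithms | $\sqrt{(\log n)/n}$ |

Section 2 gives the assumptions. Section 3.1 gives the upper bound, which rests on two couplings. The first turns the edge values, conditional on the node variables, into a Poisson process by changing only $O(n)$ of the $N$ points. It is a multiscale use of the Poisson coupling of Le Cam (1960).

The second couples a sum of independent Hölder functions with a Gaussian process, with a uniform error that does not grow with the number of summands. The Hungarian construction (Komlós, Major and Tusnády, 1975; Rio, 1994), as applied by CFU, costs a logarithm and a total variation condition. Higher-order Yurinskii couplings (Cattaneo, Masini and Underwood, 2026) generally need a non-Gaussian target to improve on the classical rate. We instead use Gaussian interpolation (Otto and Villani, 2000; Ledoux, Nourdin and Peccati, 2015) and the exchangeable-pair Hermite expansion of Bonis (2020). The closest results are the Euclidean bounds of Fang, Su, Wang and Wang (2026) and the mean-square bounds in eigen-coordinates of Ruan (2026). The uniform norm calls for high moments in arbitrary directions, which we supply.

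Section 3.2 gives the lower bounds, and Section 3.3 treats confidence bands. All proofs are in the appendix.

### 1.1 Notation

By rescaling, $\mathcal W=[0,1]$. Put $\|g\|_{(\gamma)}=\|g\|_\infty+\sup_{w\ne w'}|g(w)-g(w')|/|w-w'|^\gamma$. We write $\|\cdot\|_q$ for the $L^q(\mathbb P)$ norm, and $\|X\|_{\infty,q}$ for the $L^q$ norm of $\|X\|_\infty$. For random continuous functions, $d_q(X,Y)$ is the infimum of $\|X-Y\|_{\infty,q}$ over all couplings. Gaussian processes are taken to have continuous paths. The dyadic subintervals of $[0,1)$ of length $2^{-j}$ form the set $\mathcal D_j$.

## 2 Setup

**Assumption 2.1 (Data generation).** *The variables $\mathbf A_n=(A_1,\dots,A_n)$ are i.i.d. in an arbitrary measurable space. Given $\mathbf A_n$, the $W_{ij}$ are independent, and the law of $W_{ij}$ restricted to $\mathcal W$ has density $f_{ij}=f_{W|AA}(\cdot\mid A_i,A_j)$. This function is jointly measurable and symmetric in $(A_i,A_j)$, and $\|f_{ij}\|_{(\gamma)}\le C_{\rm H}$ for some $\gamma\in(1/2,1]$.*

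**Assumption 2.2 (Kernels).** *We have $0<h\le1/2$. The measurable kernel $k_h(s,w)$ vanishes unless $s\in\mathcal W$ and $|s-w|\le h$. Also $|k_h|\le C_{\rm k}/h$ and $|k_h(s,w)-k_h(s,w')|\le C_{\rm k}|w-w'|/h^2$.*

The next assumption is needed for the $t$-process, but not for the estimator itself.

**Assumption 2.3 (Standardization).** *The distribution is fixed and $h\to0$. The density $f_W=\mathbb E f_{12}$ is positive and $\beta$-Hölder on $\mathcal W$. For some $p\geq1$ and all $w$, $\int(s-w)^rk_h(s,w)\,ds=\mathbb I\{r=0\}$ for $r=0,\dots,p-1$.*

These conditions follow from those under which CFU prove (1). They require in addition that $\gamma=1$, that $A_i$ be real, and that $f_{W|A}(w\mid a)=\mathbb E f_{W|AA}(w\mid a,A_1)$ have uniformly bounded variation in $a$.

### 2.1 Hoeffding-type decomposition and degeneracy

Let $\mathcal Kg(w)=\int k_h(s,w)g(s)\,ds$, so that $\|\mathcal Kg\|_\infty\le2C_{\rm k}\|g\|_\infty$. Write
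$$\bar f=\frac1N\sum_{i<j}f_{ij}=f_W+\bar L+\bar Q,\qquad \bar L=\frac2n\sum_i\big(f_{W|A}(\cdot\mid A_i)-f_W\big).$$
Then $\bar Q$ is a completely degenerate U-statistic. As in CFU,
$$X_n:=\widehat f_W-\mathbb E\widehat f_W=L_n+Q_n+E_n,\qquad L_n=\mathcal K\bar L,\quad Q_n=\mathcal K\bar Q,\quad E_n=\widehat f_W-\mathcal K\bar f.$$
The three terms are uncorrelated, and
$$N\,\mathbb E[E_n(w)E_n(w')]=\int k_h(s,w)k_h(s,w')f_W(s)\,ds-\mathbb E[\mathcal Kf_{12}(w)\,\mathcal Kf_{12}(w')].\tag{2}$$

Let $\Sigma_n$ be the covariance function of $X_n$, and set
$$T_n(w)=\frac{\widehat f_W(w)-f_W(w)}{\sqrt{\Sigma_n(w,w)}},\qquad D_{\rm lo}^2=\inf_w\operatorname{Var}f_{W|A}(w\mid A_1).$$
Degeneracy is *total*, *partial* or *absent* according to whether this variance vanishes everywhere, at some points only, or nowhere.

## 3 Distributional results

### 3.1 Strong approximation

**Lemma 3.1 (Gaussian coupling of Hölder functions).** *Let $\gamma\in(1/2,1]$. Let $S$ be either a finite sum of independent centered random functions in the unit ball of $\|\cdot\|_{(\gamma)}$, or the centered sum of the points of a finite Poisson process on that ball. Let $Z$ be centered Gaussian with the covariance of $S$. Then $d_q(S,Z)\le C_\gamma q$ for all $q\ge1$.*

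**Lemma 3.2 (Poisson coupling).** *Let $W_1,\dots,W_N$ be independent, with densities on $\mathcal W$ satisfying $\|f_e\|_{(\gamma)}\le C_{\rm H}$, where $\gamma\in(1/2,1]$. Let $\Pi_0$ be the point process of those $W_e$ lying in $\mathcal W$. It can be coupled with a Poisson process $\Pi$ of intensity $\sum_ef_e$ so that, for all $q\ge1$ and $j\ge0$,*
$$\Big\|\max_{H\in\mathcal D_j}|\Pi_0-\Pi|(H)\Big\|_q\le C(\gamma,C_{\rm H})\big(2^{-j}\sqrt{qN}+q+j\big).$$

Lemma 3.1 applies directly to $\bar L$. Lemma 3.2 makes disjoint cells of width about $h$ conditionally independent, so Lemma 3.1 also applies cell by cell. This leads to our main result.

**Theorem 3.1 (Strong approximation of $\widehat f_W$).** *Suppose that Assumptions 2.1 and 2.2 hold, and let $Z_n$ be centered Gaussian with covariance $\Sigma_n$. For all $n\ge2$ and $q\ge1$,*
$$d_q(X_n,Z_n)\le C(\gamma,C_{\rm H},C_{\rm k})\left(\frac qn+\frac{q+\log(1/h)}{n^2h}\right).$$

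**Theorem 3.2 (Strong approximation of $T_n$).** *Under Assumptions 2.1–2.3, $T_n$ can be coupled with a centered Gaussian process $Z_n^T$ of the same covariance so that, for all large $n$,*
$$\mathbb E\|T_n-Z_n^T\|_\infty\lesssim\frac{r_n+h^{p\wedge\beta}}{\sigma_n}.$$

### 3.2 Optimality

Let $A_i=(u_i,v_i)$ be a pair of independent uniform signs. On $\mathcal W$ set
$$f_{ij}(w)=\tfrac12+v_iv_j\varphi(w)+(u_i+u_j)\psi(w),\tag{3}$$
and spread the remaining mass uniformly over $[2,3]$. Here $\varphi$ and $\psi$ are smooth and bounded by $1/8$, and $\varphi\not\equiv0$ is supported in $(1/4,1/2)$. We consider three choices:

- $\psi\equiv0$, giving total degeneracy;
- $\psi\not\equiv0$ supported in $(3/4,1)$, giving partial degeneracy;
- $\psi\equiv1/8$, giving no degeneracy.

Each satisfies the assumptions of CFU, and there is no bias because $f_W$ is constant on $\mathcal W$. We call $k_h$ a *convolution kernel* if $k_h(s,w)=K((s-w)/h)/h$ for $w\in[h,1-h]$, with $K$ fixed.

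**Theorem 3.3 (Lower bounds).** *Take any of the three distributions (3). Suppose that Assumptions 2.2 and 2.3 hold and $n^2h/\log n\to\infty$. There is $c>0$ such that the following hold for all large $n$, every centered Gaussian process $Z$, and every coupling, with $\Delta=\|T_n-Z\|_\infty$.*

1. *For every kernel, $\mathbb P\big(\Delta\ge c/(n\sigma_n)\big)\ge c$.*
2. *For every convolution kernel, $\mathbb E\Delta\ge c\,r_n/\sigma_n$.*
3. *We have $\mathbb P(\Delta\ge c\,r_n/\sigma_n)\ge c$ in each of these cases:*
   - *the kernel is arbitrary and $h\gtrsim(\log n)/n$;*
   - *the kernel is a convolution kernel and $h\le n^{-1-\varepsilon}$ for a fixed $\varepsilon>0$;*
   - *the kernel is the second-order kernel $k_h^*$ constructed in the proof and $h\ge n^{-5/4}$.*

*The same bounds hold for $\|X_n-Z\|_\infty$ with $\sigma_n$ replaced by one. All statements apply along subsequences.*

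Thus $r_n/\sigma_n$ is the exact order of the mean coupling error over the whole bandwidth range of CFU. The last two cases of part 3 cover every bandwidth between them, so under their assumptions the rate cannot be improved in probability either.

In particular, for convolution kernels, the condition $n^2h/\log^2n\to\infty$ is necessary and sufficient for the error in these examples to be $o_{\mathbb P}(1)$. For convolution kernels with $n^{-1-o(1)}\le h\ll(\log n)/n$, we prove sharpness in mean only.

The smoothness requirement is also sharp.

**Theorem 3.4 (Smoothness threshold).** *There is an absolute constant $c>0$ with the following property. For each integer $D\ge3$, some distribution satisfying Assumption 2.1 with $\gamma=1/2$ and $C_{\rm H}=2$ has, under Assumptions 2.2 and 2.3,*
$$\liminf_{n\to\infty}\ n\inf_Zd_1(X_n,Z)\ge c\sqrt{\log D},$$
*where $Z$ ranges over centered Gaussian processes. Hence Theorem 3.1 fails for $\gamma\le1/2$.*

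### 3.3 Application: confidence bands

Let $c_{1-\alpha}$ be the $(1-\alpha)$-quantile of $\|Z_n^T\|_\infty$.

**Corollary 3.1 (Infeasible uniform confidence bands).** *Suppose that Assumptions 2.1–2.3 hold, $n^{-2}\log^3n\ll h\ll1/\log n$, and $h^{p\wedge\beta}\sqrt{\log n}\ll\sigma_n$. Then the band $\widehat f_W(w)\pm c_{1-\alpha}\sqrt{\Sigma_n(w,w)}$ covers $f_W$ on $\mathcal W$ with probability tending to $1-\alpha$.*

The corresponding result of CFU needs $h\gg n^{-6/7}\log n$ without degeneracy, and $h\gg n^{-2/3}(\log n)^{7/3}$ otherwise.

## 4 Conclusion

Two features limit Gaussian approximation of the dyadic kernel density estimator. The term $Q_n$ has size $1/n$ and is not asymptotically Gaussian. The skewness of local edge counts contributes $\log(1/h)/(n^2h)$. Theorem 3.1 shows that the remaining effects of network dependence cost no more than these two.

## Appendix: Proofs

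### A.1 Preliminary results

We use the following standard facts.

**(P1)** The infimum in $d_q$ is attained, and $d_q$ obeys the triangle inequality. It does not increase when an independent random element is added to both arguments. A bound on $d_q$ that holds almost surely for conditional laws holds for their mixtures (Villani, 2009, Chapters 4 and 6).

**(P2)** The maximum of $2^j$ variables with $L^{q+j}$ norms at most $M$ has $L^q$ norm at most $2M$. Write $g(I)$ for the increment of a continuous function $g$ over $I$. Then $\|g\|_\infty\le|g(0)|+\sum_j\max_{I\in\mathcal D_j}|g(I)|$. So, for $q\ge2/\varepsilon$, the bounds $\|g(0)\|_q\le M$ and $\|g(I)\|_q\le M|I|^\varepsilon$ imply $\|g\|_{\infty,q}\le C_\varepsilon M$.

**(P3)** A second-order U-statistic $U$ with kernel in $[0,b]$ and mean $\mu$ satisfies $|U-\mu|\le C(\sqrt{\mu bx/n}+bx/n)$ with probability at least $1-2e^{-x}$ (Hoeffding, 1963). Separating the cases $\mu\ge bx/n$ and $\mu<bx/n$ gives $\|\sqrt U-\sqrt\mu\|_q\le C\sqrt{bq/n}$. A completely degenerate kernel bounded by $b$ gives $\|U\|_q\le Cbq/n$ (Arcones and Giné, 1993, Proposition 2.3).

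**(P4)** Suppose that independent centered vectors in a separable Banach space satisfy $\sum\mathbb E\|\xi_e\|^r\le r!\,v$ for all integers $r\ge2$. Then $R=\|\sum\xi_e\|$ satisfies $\|R\|_q\le C(\mathbb ER+\sqrt{qv}+q)$ (Yurinskii, 1976).

**(P5)** For independent vectors in a Hilbert space and $q\ge2$,
$$\Big\|\,\big|\textstyle\sum(\xi_i-\mathbb E\xi_i)\big|\,\Big\|_q\le C\sqrt q\,\Big\|\big(\sum|\xi_i|^2\big)^{1/2}\Big\|_q,$$
by symmetrization and the Kahane–Khintchine inequality (Ledoux and Talagrand, 1991).

**(P6)** For a standard Gaussian vector $G$, define the Hermite forms $\mathcal H_m$, linear in a symmetric tensor, by $e^{\langle u,G\rangle-|u|^2/2}=\sum_m\mathcal H_m(u^{\otimes m})/m!$. Hypercontractivity (Janson, 1997, Chapter 5) gives, for $q\ge2$,
$$\Big\|\sum_m\frac{\mathcal H_m(T_m)}{m!}\Big\|_q\le|T|_*:=\Big(\sum_m\frac{q^m|T_m|^2}{m!}\Big)^{1/2}.$$

**(P7)** Let the laws of $Y_s\in\mathbb R^d$ be weakly continuous in $s\in[0,1]$. Suppose that $\frac d{ds}\mathbb E\phi(Y_s)=\mathbb E\langle\nabla\phi(Y_s),v_s(Y_s)\rangle$ for all $\phi\in C_c^\infty$, and that $\int_0^1\mathbb E|v_s(Y_s)|^{3/2}ds<\infty$. Then there is a random absolutely continuous curve with these marginal laws that solves $\dot y_s=v_s(y_s)$ (Ambrosio, Gigli and Savaré, 2008, Theorem 8.2.1).

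**(P8)** Let $Y$ be a sum of $\lambda$ i.i.d. centered variables with exponential moments, variance $v>0$ and third cumulant $\kappa$. For $1\le x=o(\sqrt\lambda)$, Cramér's theorem (Petrov, 1975, Chapter VIII) gives
$$\log\frac{\mathbb P(\pm Y>x\sqrt{v\lambda})}{1-\Phi(x)}=\pm\frac{\kappa}{6v}\frac{x^3}{\sqrt{v\lambda}}+O\Big(\frac{x^4}\lambda+\frac x{\sqrt\lambda}\Big).$$

### A.2 Technical results

**Lemma A.1 (Coupling in an ellipsoid).** *Let $b$ be a power of two, and let $J$ be a positive definite $d\times d$ matrix with $\operatorname{tr}J^{4b}\le1$. Let $S=\sum_i\xi_i$ be a finite sum of independent centered vectors with $|J^{-1}\xi_i|\le1$, and let $\Sigma=\operatorname{Cov}S$. For each $q\ge2$ there is a coupling with $Z\sim\mathcal N(0,\Sigma)$ such that $\|\langle\theta,S-Z\rangle\|_q\le C_b\,q$ for all unit vectors $\theta$.*

**Proof.** Constants depend only on $b$.

*Part 1: interpolation.* Put
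$$\Gamma_s=qI+s\Sigma,\qquad\Lambda=\Gamma_1^{-1},\qquad c=\sqrt{1-s},\qquad Y_s=cS+\Gamma_s^{1/2}G,$$
with $G$ standard Gaussian and independent of everything else. Then $Y_0=S+\sqrt q\,G$, and $Y_1$ has the law of $Z+\sqrt q\,G$. Since $\|\sqrt q\langle\theta,G\rangle\|_q\le q$, it suffices to couple $Y_0$ and $Y_1$. For $0<s<1$,
$$\frac d{ds}\mathbb E\phi(Y_s)=-\frac12\mathbb E\big\langle\nabla\phi(Y_s),\,S/c-\Sigma\Gamma_s^{-1/2}G\big\rangle.\tag{4}$$

*Part 2: a velocity field.* The polynomials $r^k-(1-r)^k$ for $k=2,4,\dots,2b$ have distinct degrees. So there is a finitely supported signed measure $\eta$ on $[0,1]$, odd under $r\mapsto1-r$, whose moments satisfy $\eta_2=1$ and $\eta_k=0$ for even $4\le k\le2b$. Oddness gives $\eta_0=0$ and $\eta_1=\eta_2=1$. All moments are bounded.

Let $\delta_i=\xi_i'-\xi_i$, where $\xi_i'$ is an independent copy. Swapping $\xi_i$ and $\xi_i'$ shows that $Y_s+rc\delta_i$ and $Y_s+(1-r)c\delta_i$ have the same law. Also $\sum_i\mathbb E[\delta_i\mid\xi,G]=-S$. Therefore
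$$c\,\mathbb E\langle S,\nabla\phi(Y_s)\rangle=\sum_i\int\mathbb E\big[\phi(Y_s+rc\delta_i)-\phi(Y_s)-rc\langle\delta_i,\nabla\phi(Y_s)\rangle\big]\,\eta(dr).$$
Integrating along the curve $\delta_i(t)=e^{-t\Lambda}\delta_i$, the bracket equals
$$rc\int_0^\infty\big\langle\Lambda\delta_i(t),\,\nabla\phi(Y_s+rc\delta_i(t))-\nabla\phi(Y_s)\big\rangle\,dt.$$
Put $U_i(t)=\Gamma_s^{-1/2}\delta_i(t)$. Shifting $G$ by $rcU_i(t)$ multiplies its density by the exponential in (P6). We may therefore replace $S/c$ in (4) by $\sum_iV_i$, where
$$V_i=\sum_{m\ge1}\frac{\eta_{m+1}c^{m-1}}{m!}\int_0^\infty\Lambda\delta_i(t)\,\mathcal H_m\big(U_i(t)^{\otimes m}\big)\,dt.$$
Since $\sum_i\mathbb E\delta_i\delta_i^{\mathsf T}=2\Sigma$, the term $m=1$ of $\sum_i\mathbb E[V_i\mid G]$ is exactly $\Sigma\Gamma_s^{-1/2}G$. Let $M_s$ be the sum of its other terms, and let $F_s=\sum_i(V_i-\mathbb E[V_i\mid G])$. The differential identity in (P7) then holds with
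$$v_s(Y_s)=-\tfrac12\mathbb E[F_s+M_s\mid Y_s].$$
In $M_s$, even orders vanish because $\delta_i$ is symmetric, and odd orders below $2b$ vanish by the choice of $\eta$. Only orders $m\ge2b+1$ remain.

*Part 3: controlling $F_s$.* Let $a_i(t)=\langle\theta,\Lambda\delta_i(t)\rangle$ and $\alpha_i^2=\int_0^\infty a_i(t)^2dt$. Using $|\delta_i|\le2$, $\Gamma_s\ge qI$ and $\Gamma_s\ge s\Gamma_1$, we have
$$\sum_i\mathbb E\alpha_i^2=\langle\theta,\Lambda\Sigma\theta\rangle\le1,\qquad\alpha_i^2\le\frac2q,\qquad q|U_i(t)|^2\le4,\qquad\int_0^\infty|U_i(t)|^2dt\le\frac2s.$$
The sequence $T_i$ of Hermite coefficients of $\langle\theta,V_i\rangle$ thus satisfies
$$|T_i|_*\lesssim\int_0^\infty|a_i(t)|\big(e^{q|U_i(t)|^2}-1\big)^{1/2}dt\lesssim\alpha_i\sqrt{q/s}.$$
By independence, $\mathbb E(\sum\alpha_i^2)^{q/2}\le\mathbb E\exp(\frac q2\sum\alpha_i^2)\le e^q$. Now (P6) and (P5) give $\|\langle\theta,F_s\rangle\|_q\lesssim q/\sqrt s$.

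*Part 4: controlling $M_s$.* Put
$$D=\Gamma_s^{-1}e^{-2t\Lambda},\qquad u=2\|D^{1/2}J\|_{\rm op},\qquad a(t)^2=\sum_i\mathbb Ea_i(t)^2.$$
Then $|U_i(t)|\le u$, $qu^2\le4$, $\int a^2\le1$ and $\sum_i\mathbb EU_iU_i^{\mathsf T}\le(2/s)I$.

For a unit tensor $R$ of order $m$, contracting one index at a time gives $\sum_i\mathbb E\langle R,U_i^{\otimes m}\rangle^2\le2u^{2m-2}/s$. Hence, by Cauchy–Schwarz,
$$\Big|\sum_i\mathbb E\big[a_i(t)U_i(t)^{\otimes m}\big]\Big|\le a(t)\,u^{m-1}\sqrt{2/s}.$$
A Bessel-type bound of this kind is also used by Fang et al. (2026). Summing over $m\ge2b+1$ with (P6) gives
$$\|\langle\theta,M_s\rangle\|_q\lesssim q^{b+1/2}s^{-1/2}\int_0^\infty a(t)\,u^{2b}\,dt.$$

Positive matrices satisfy $\|PQ\|_{\rm op}^2\le\|P^2Q^2\|_{\rm op}$, since the left side is the spectral radius of $P^2Q^2$. Iterating this and using $D\le I/q$,
$$u^{4b}\lesssim\operatorname{tr}(D^{2b}J^{4b})\le q^{2-2b}\omega^2,\qquad\text{where }\omega(s,t)^2=\operatorname{tr}(D^2J^{4b}).$$
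Apply Cauchy–Schwarz first in $t$ and then in $s$, using $\int_0^\infty s^{-1/2}(q+st)^{-1}ds=\pi/\sqrt{qt}$. This gives
$$\Big(\int_0^1\|\langle\theta,M_s\rangle\|_q\,ds\Big)^2\lesssim q^3\int_0^\infty\Big(\int_0^1\frac{\omega\,ds}{\sqrt s}\Big)^2dt\lesssim q^{5/2}\int_0^1\!\!\int_0^\infty\frac{q+st}{\sqrt{st}}\,\omega^2\,dt\,ds.$$

In an eigenbasis of $\Sigma$, the quantity $\omega^2$ is a combination of the squared eigenvalues of $D$ with fixed non-negative weights of total mass at most one. An eigenvalue $\mu$ of $\Gamma_1$ corresponds to an eigenvalue of $D$ of at most $2e^{-2t/\mu}/(q+s\mu)$. Moreover,
$$\int_0^1\!\!\int_0^\infty\frac{(q+st)e^{-4t/\mu}}{\sqrt{st}\,(q+s\mu)^2}\,dt\,ds\lesssim\sqrt\mu\int_0^1\frac{ds}{\sqrt s\,(q+s\mu)}\le\frac\pi{\sqrt q}.$$
Therefore $\int_0^1\|\langle\theta,M_s\rangle\|_q\,ds\lesssim q$.

*Part 5: conclusion.* The function $\omega$ decays exponentially in $t$, uniformly in $s$. So the estimates above give $\||v_s(Y_s)|\|_2\le C(b,d,q,\Sigma)/\sqrt s$, and (P7) applies. By Minkowski's and Jensen's inequalities, the endpoints of the resulting curve satisfy
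$$\|\langle\theta,y_1-y_0\rangle\|_q\le\tfrac12\int_0^1\|\langle\theta,F_s+M_s\rangle\|_q\,ds\lesssim q.$$
The curve does not depend on $\theta$. ∎

**Proof of Lemma 3.1.** Put $\varepsilon=(\gamma-1/2)/3$, and choose a power of two $b$ with $4b\varepsilon>1$. We may assume $q\ge2/\varepsilon$.

Map a function $g$ to the vector $x$ with coordinates $g(0)$ and $|I|^{-\varepsilon}g(I)$, for dyadic $I$ of level at most $j$. Let $J$ be diagonal with corresponding entries $1$ and $|I|^\varepsilon$. If $\|g\|_{(\gamma)}\le1$, then uniformly in $j$,
$$|J^{-1}x|^2\le1+\sum_I|I|^{1+2\varepsilon}\lesssim1,\qquad\operatorname{tr}J^{4b}\le1+\sum_I|I|^{4b\varepsilon}\lesssim1.$$
After rescaling, Lemma A.1 couples $S$ and $Z$ on the grid of level $j$, with $\|(S-Z)(0)\|_q\lesssim q$ and $\|(S-Z)(I)\|_q\lesssim q|I|^\varepsilon$. By (P2), their piecewise linear interpolants are within $C_\gamma q$ in $d_q$. Let $j\to\infty$ and use dominated convergence.

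In the Poisson case, let the intensity have mass $\lambda$. Take $M$ independent functions, each drawn from the normalized intensity with probability $\lambda/M$ and zero otherwise. As $M\to\infty$, their centered sum converges to $S$ in $d_q$. Its covariance differs from that of $S$ by $1/M$ times a fixed rank-one covariance, so the Gaussian laws converge too. The first case now applies. ∎

**Proof of Lemma 3.2.**

*Part 1: labels.* For dyadic $I$ with parent $I'$, let $m_{e,I}=\inf_If_e-\inf_{I'}f_e$, omitting the second term at the root. Then
$$f_e(s)=\sum_{I\ni s}m_{e,I},\qquad0\le m_{e,I}\lesssim|I|^\gamma.\tag{5}$$
So $W_e$ can be generated by choosing a label $I$ with probability $|I|m_{e,I}$ and then a uniform point of $I$. If no label is chosen, $W_e\notin\mathcal W$.

Represent the labels of $e$ by adjacent subintervals of an auxiliary copy of $[0,1]$. Give them lengths $|I|m_{e,I}$, place deeper levels further left, and leave the unused length on the right. The labels contained in $I$ then occupy a set $B_{e,I}\subset[0,C|I|^\gamma]$ of measure at most $C|I|^{1+\gamma}$.

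*Part 2: coupling the labels.* Independently for each $e$, take a unit-rate Poisson process $P_e$ on the auxiliary interval. Let $U_e$ be its first point. If it has none, draw $U_e$ from the density proportional to $1-\exp(-u)$. Then $U_e$ has density $\exp(-u)+(1-\exp(-u))=1$.

The signed measure $\delta_{U_e}-P_e$ is centered. Its total variation consists of the points of $P_e$ other than the first, or of $U_e$ when $P_e$ is empty. The Mecke formula for pairs of points gives, for integers $r\ge1$,
$$\mathbb E\big[|\delta_{U_e}-P_e|(B_{e,I})^r\big]\le\Big(1+\mathbb E\big(2+P_e[0,1]\big)^{r-1}\Big)\int_{B_{e,I}}u\,du\lesssim r!\,|I|^{1+2\gamma}.\tag{6}$$

Let $N_I$ count the $U_e$ with label $I$, and let $P_I$ count the Poisson points with that label. For each $I$, take an independent i.i.d. uniform sequence in $I$. Its first $N_I$ points go into $\Pi_0$, and its first $P_I$ points go into $\Pi$. By (5), both processes have the required laws.

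*Part 3: counting unmatched points.* Let $R_I=\sum_{I''\subseteq I}|N_{I''}-P_{I''}|$. By (6) with $r=2$, we have $\mathbb E|N_I-P_I|\lesssim\sqrt N|I|^{1/2+\gamma}$. Since $\gamma>1/2$, summing over descendants gives the same bound for $\mathbb ER_I$. Applying (P4) in $\ell^1$ with (6),
$$\|R_I\|_q\lesssim\sqrt{qN}\,|I|^{1/2+\gamma}+q.$$

Given the counts, $|\Pi_0-\Pi|(H)$ is a sum of independent Bernoulli variables with total mean $\mu_H\le\sum_{I\supseteq H}R_I|H|/|I|$. By (P2),
$$\Big\|\max_{H\in\mathcal D_j}\mu_H\Big\|_q\lesssim\sum_{l\le j}2^{l-j}\Big(\sqrt{(q+l)N}\,2^{-l(1/2+\gamma)}+q+l\Big)\lesssim2^{-j}\sqrt{qN}+q+j.$$
Finally, $\mathbb E\exp\big(|\Pi_0-\Pi|(H)-2\mu_H\big)\le1$. So the largest excess over $2\mu_H$ is above $j+x$ with probability at most $e^{-x}$. ∎

### A.3 Main results

**Proof of Theorem 3.1.** We may assume $q\ge4$. Choose $j_*$ with $2^{-j_*}\le h<2^{1-j_*}$, and put
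$$R=\frac qn+\frac{q+j_*}{n^2h}.$$
Each window $[w-h,w+h]$ meets at most six cells of $\mathcal D_{j_*}$. Let $B$ be a Brownian motion independent of $\mathbf A_n$, and write
$$G_g(w)=N^{-1/2}\int k_h(s,w)\sqrt{g(s)}\,dB(s).$$

*Part 1: passing to a Poisson process.* Condition on $\mathbf A_n$. Lemma 3.2 gives a Poisson process $\Pi$ of intensity $N\bar f$ with
$$\Big\|\widehat f_W-\frac1N\int k_h(s,\cdot)\,\Pi(ds)\Big\|_{\infty,q}\lesssim\frac{h\sqrt{qN}+q+j_*}{Nh}\lesssim R.$$

*Part 2: coupling cell by cell.* Still conditionally, the processes
$$S_H=\int_Hh\,k_h(s,\cdot)\,\big(\Pi(ds)-N\bar f(s)\,ds\big),\qquad H\in\mathcal D_{j_*},$$
are independent. Each is supported on an interval of length at most $3h$. When that interval is rescaled to $[0,1]$, we have $\|hk_h(s,\cdot)\|_{(1)}\le4C_{\rm k}$.

Apply Lemma 3.1 with exponent $q+j_*$, independently in each cell. At most six cells contribute at any $w$, so by (P2) the summed error is $O(q+j_*)$ in $\|\cdot\|_{\infty,q}$. Dividing by $Nh$ and using (P1),
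$$d_q\big(X_n,\ L_n+Q_n+G_{\bar f}\big)\lesssim R.$$

*Part 3: removing the random variance.* Let $\bar m_I$ be the average over edges of the coefficients in (5). It is a U-statistic with kernel in $[0,C|I|^\gamma]$. By (5) and the triangle inequality in $\ell^2$,
$$\rho:=\big\|\sqrt{\bar f}-\sqrt{f_W}\big\|_\infty\le\sum_j\max_{I\in\mathcal D_j}\big|\sqrt{\bar m_I}-\sqrt{\mathbb E\bar m_I}\big|.$$
Hence (P2) and (P3) give $\|\rho\|_q\lesssim\sum_j\sqrt{(q+j)2^{-j\gamma}/n}\lesssim\sqrt{q/n}$.

Given $\mathbf A_n$, the process $G_{\bar f}-G_{f_W}$ is Gaussian with standard deviation at most $C\rho/\sqrt{Nh}$. Its increments obey the same bound multiplied by $|w-w'|/h$. Applying (P2) on each rescaled cell with exponent $q+j_*$,
$$\|G_{\bar f}-G_{f_W}\|_{\infty,q}\lesssim\|\rho\|_q\sqrt{\frac{q+j_*}{Nh}}\lesssim\sqrt{\frac qn\cdot\frac{q+j_*}{n^2h}}\le R.$$

*Part 4: the node terms.* Applying (P3) to $\bar Q(0)$ and to the increments of $\bar Q$, and then (P2), gives $\|Q_n\|_{\infty,q}\lesssim q/n$. Lemma 3.1 applied to $n\bar L$ gives $d_q(L_n,Z^L)\lesssim q/n$, where $Z^L$ is centered Gaussian with the covariance of $L_n$. Since $G_{f_W}$ is independent of $\mathbf A_n$,
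$$d_q(X_n,\ Z^L+G_{f_W})\lesssim R,$$
with independent summands.

*Part 5: matching the covariance.* Take further independent centered Gaussian processes $Z^Q$ and $Z^\circ$. The first has the covariance of $Q_n$, and the second has covariance $N^{-1}\mathbb E[\mathcal Kf_{12}(w)\mathcal Kf_{12}(w')]$. By (2),
$$Z_n+Z^\circ\overset d=Z^L+G_{f_W}+Z^Q.$$
Both $Z^Q$ and $Z^\circ$ have the form $N^{-1/2}\mathcal Kg$, with $g$ Gaussian, $\|g(0)\|_2\lesssim1$ and $\|g(w)-g(w')\|_2\lesssim|w-w'|^\gamma$. By (P2), each is $O(\sqrt q/n)$ in $\|\cdot\|_{\infty,q}$. ∎

**Proof of Theorem 3.2.** Since $\int k_h(s,w)\,ds=1$, we have $\int k_h(s,w)^2ds\ge1/(2h)$ and $\|\mathcal Kg-g\|_\infty\lesssim h^\gamma\|g\|_{(\gamma)}$. With (2), these give
$$\operatorname{Var}E_n(w)\gtrsim\frac1{n^2h},\qquad\operatorname{Var}L_n(w)\gtrsim\frac{D_{\rm lo}^2}n,$$
uniformly in $w$ for large $n$. So $\Sigma_n(w,w)\gtrsim\sigma_n^2$. Taylor's theorem bounds the bias by $Ch^{p\wedge\beta}$. Now take $Z_n^T(w)=Z_n(w)/\sqrt{\Sigma_n(w,w)}$ in Theorem 3.1. ∎

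**Proof of Theorem 3.3.** On $[0,1/2]$, for small $h$, the function $\mathcal K\psi$ is constant and equal to $D_{\rm lo}$. Hence $\Sigma_n(w,w)\lesssim\sigma_n^2$ there. Since $\sqrt{\Sigma_n(w,w)}\,Z(w)$ is again centered Gaussian, it suffices to bound
$$\Delta'=\sup_{[0,1/2]}|X_n-Z|$$
from below. In each case we suppose that the bound fails for every $c$, and pass to a subsequence along which the error is of smaller order.

*Part 1: the term $1/n$.* Suppose that $\Delta'=o_{\mathbb P}(1/n)$. Choose a bounded $\chi$ on $[0,1/2]$ with $\int\chi=0$ and $\int\chi\varphi=1$, and put $\ell(x)=\int\chi x$. Then $\ell(L_n)=0$, while
$$n\ell(Q_n)=\ell(\mathcal K\varphi)\,\frac{(\sum_iv_i)^2-n}{n-1}\ \Rightarrow\ \zeta^2-1$$
with $\zeta$ standard normal.

Given $\mathbf A_n$, the variable $n\ell(E_n)$ is a sum of $N$ independent centered terms of size $O(1/n)$. Its conditional variance is a U-statistic with bounded kernel, so it converges in probability to a constant $s^2$ along a further subsequence. The conditional central limit theorem gives
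$$n\ell(X_n)\Rightarrow\zeta^2-1+s\zeta',$$
with $\zeta'$ an independent standard normal. Limits of this type appear in Menzel (2021). The limit has third moment $8$, but it is also the limit of the symmetric variables $n\ell(Z)$. This contradiction proves statement 1 and the first case of statement 3.

For the remaining claims, suppose that $\Delta'=o(r_n)$ in mean or in probability, as appropriate. Statement 1 forces $nr_n\to\infty$. Hence
$$nh=o(\log n),\qquad r_n\asymp\frac{\log n}{Nh}.$$

*Part 2: skewed local functionals.* We construct $d\asymp1/h$ uniformly bounded linear functionals $\ell_j$ on $C[0,1/2]$ such that
$$\ell_j\big(hk_h(s,\cdot)\big)=g\big((s-s_j)/\tau\big).\tag{7}$$
Here the intervals $[s_j,s_j+\tau)$ are disjoint subsets of $[0,1/4)$. The function $g$ is fixed, bounded and supported in $[0,1]$, with $\int g=0$ and $\int g^3>0$.

For a convolution kernel, take $\chi=2\mathbb I_{[0,R]}-\mathbb I_{(R,3R]}$. The function $K*\chi$ has integral zero, and it agrees with $\chi$ except within distance one of three points. So $\int(K*\chi)^3=6R+O(1)$, which is positive for a large fixed $R$. Then (7) holds with
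$$\tau=(3R+2)h,\qquad s_j=(j-1)\tau,\qquad\ell_j(x)=\int\chi(y)\,x(s_j+h+hy)\,dy.$$

To define $k_h^*$, take the grid $s_j=j/\lceil2/h\rceil$. Interpolate a standard second-order boundary-corrected kernel of bandwidth $h/2$ linearly in $w$ between the grid points. Then add
$$h^{-1}\sum_jg\big((s-s_j)/\tau\big)\,t_j(w),\qquad\tau=h^{3/2},\qquad g(x)=(6x^2-6x+1)\,\mathbb I_{[0,1]}(x),$$
where $t_j$ is the symmetric tent of height one on $[s_j,s_{j+1}]$. We have $\int g=\int xg=0$ and $\int g^3=2/35$. For small $h$, this kernel satisfies Assumptions 2.2 and 2.3 with $p=2$. Identity (7) holds with
$$\ell_j(x)=x\big(\tfrac{s_j+s_{j+1}}2\big)-\tfrac12\big(x(s_j)+x(s_{j+1})\big).$$

In all cases, $n\tau=o(\log n)$ and $N\tau/\log n\to\infty$. In the last two cases of statement 3, we also have $d/(N\tau)\ge n^{\varepsilon'}$ for some $\varepsilon'\in(0,1)$.

*Part 3: reduction to independent coordinates.* Put
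$$Y_j=Nh\,\ell_j(X_n)=\sum_eg\big((W_e-s_j)/\tau\big).$$
Let $M$ be the number of observations in $[0,1/4)$. Every $f_{ij}$ is constant there, so given $M$ these observations are i.i.d. uniform. Also $\mathbb P(M<N/32)\le e^{-cN}$.

Put $\lambda=\lfloor4M\tau\rfloor$. Define $Y_j'$ from the same uniform sequence, with a Poisson sample size $M'$ of mean $\lambda/(4\tau)$. Given $M$, the $Y_j'$ are i.i.d. Each is a sum of $\lambda$ copies of a fixed centered compound Poisson variable, with variance $v=\int g^2$ and third cumulant $\kappa=\int g^3>0$.

Given $M$ and $M'$, each interval contains a binomial number of unmatched points with mean $4\tau|M-M'|$. This mean has expectation at most $1+4n\tau$. The exponential moment bound for a maximum gives, for every $t>0$,
$$\mathbb E\max_j|Y_j-Y_j'|\le\|g\|_\infty\,\frac{\log d+(e^t-1)(1+4n\tau)}t.$$
Since $t$ is arbitrary, the left side is $o(\log n)$.

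*Part 4: asymmetry.* Write $Y_j'=\Psi_\lambda(\zeta_j)$, where $\Psi_\lambda$ is the non-decreasing quantile transform and the $\zeta_j$ are i.i.d. standard normal, independent of $M$.

Suppose that $z\to\infty$ and $z=o(\sqrt\lambda)$. Moving $z$ by $az^2/\sqrt{v\lambda}$ changes $\log(1-\Phi(z))$ by $-(a+o(1))z^3/\sqrt{v\lambda}$. Comparing with (P8) in both tails gives, uniformly for $M\ge N/32$ and $|z|\asymp\sqrt{\log n}$,
$$\Psi_\lambda(z)=\sqrt{v\lambda}\,z+\Big(\frac\kappa{6v}+o(1)\Big)z^2.\tag{8}$$

Let $m=\lceil d^{1-\delta}\rceil$ with $\delta\in(0,1/2)$ fixed. Let $F(y)$ be the sum of the $m$th largest and the $m$th smallest coordinate of $y$. This function is odd and $2$-Lipschitz in the maximum norm. So $F(Y)$ is within $CNh\Delta'$ of an integrable symmetric variable, namely $F$ evaluated at $(Nh\,\ell_j(Z))_j$.

Let $\zeta^+$ and $\zeta^-$ be the corresponding order statistics of the $\zeta_j$. Define $z_n$ by $1-\Phi(z_n)=m/d$, so that $z_n^2\asymp\log n$. By binomial tail bounds, the event
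$$\mathcal E=\{M\ge N/32,\ |\zeta^+-z_n|\le1,\ |\zeta^-+z_n|\le1\}$$
fails with probability smaller than any power of $n$, and $\zeta^++\zeta^-=O_{\mathbb P}(m^{-1/2})$. On $\mathcal E$, equation (8) gives
$$F(Y')\ge\sqrt{v\lambda}\,(\zeta^++\zeta^-)+c'\log n\tag{9}$$
for some $c'>0$.

By the symmetry $\zeta\mapsto-\zeta$, the first term in (9) integrates to zero over $\mathcal E$. Off $\mathcal E$ we use $|F(Y)|\lesssim N$. With Part 3, this yields $\mathbb EF(Y)\gtrsim\log n$, contradicting $\mathbb E\Delta'=o(r_n)$. Statement 2 follows.

For statement 3, take $\delta=\varepsilon'/4$. Since $d\lesssim n^2$, we have $\lambda/m\to0$, so the first term in (9) is $o_{\mathbb P}(1)$. Hence $F(Y)\ge\frac12c'\log n$ with probability tending to one. A symmetric variable is non-positive with probability at least $1/2$, which contradicts $\Delta'=o_{\mathbb P}(r_n)$. ∎

**Proof of Theorem 3.4.** Let $A_i$ be uniform on $\{1,\dots,D\}$. Put $e_a(w)=\sqrt2\cos(2\pi aw)$ and $b_a=(32a)^{-1/2}$, and on $\mathcal W$ set
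$$f_{W|AA}(\cdot\mid a,a')=\tfrac12\big(1+b_ae_a+b_{a'}e_{a'}\big).$$
These functions take values in $[1/4,3/4]$ and have $\|\cdot\|_{(1/2)}\le2$.

Let $N_a=\#\{i:A_i=a\}$, $s^2=\operatorname{Var}N_a$ and $S_a=(N_a-n/D)/s$. Then $Q_n=0$ and $nL_n=s\sum_ab_aS_a\mathcal Ke_a$.

Since $\mathcal Ke_a\to e_a$ uniformly, there are functions $\chi_a\to e_a$ in the span of $e_1,\dots,e_D$ with $\langle\chi_a,\mathcal Ke_{a'}\rangle=\mathbb I\{a=a'\}$ in $L^2[0,1]$. Define the odd functional
$$F(x)=\sum_ab_a^2\,s\,\sin\!\Big(\frac{n\langle\chi_a,x\rangle}{b_as}\Big).$$
By Bessel's inequality, its Lipschitz constant for $\|\cdot\|_\infty$ is at most $(1+o(1))\,n\,(\sum b_a^2)^{1/2}$.

The variable $n\langle\chi_a,E_n\rangle$ is centered given $\mathbf A_n$ and has bounded variance. By Taylor's theorem, removing it changes $\mathbb EF(X_n)$ by $O(1/s)$. The third cumulant of $S_a$ is $(1-2/D)/s$, so expanding its characteristic function gives
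$$s\,\mathbb E\sin S_a\to-\frac{1-2/D}{6\sqrt e}.$$
Since $\mathbb EF(Z)=0$, the limit inferior in the theorem is at least
$$\frac{1-2/D}{6\sqrt e}\Big(\sum_{a\le D}b_a^2\Big)^{1/2}\ge c\sqrt{\log D}.$$
Taking $h=n^{-1/2}$ and $D$ large contradicts the bound of Theorem 3.1. ∎

**Proof of Corollary 3.1.** Theorem 3.2 gives $\mathbb E\|T_n-Z_n^T\|_\infty=o(1/\sqrt{\log n})$. The process $Z_n^T$ has unit variance, and its $L^2$ increments are at most $n^C|w-w'|$. Hence $\mathbb E\|Z_n^T\|_\infty\lesssim\sqrt{\log n}$ by (P2).

By Chernozhukov, Chetverikov and Kato (2014, Corollary 2.1), $\|Z_n^T\|_\infty$ lies within $\epsilon$ of any given point with probability at most $4\epsilon(1+\mathbb E\|Z_n^T\|_\infty)$. The coverage error is therefore at most
$$C\epsilon\sqrt{\log n}+\epsilon^{-1}\mathbb E\|T_n-Z_n^T\|_\infty,$$
which tends to zero for the minimizing $\epsilon$. ∎
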